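# Gram and Distance Matrices of Log-concave Samples in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inner products and interpoint distances of $n$ independent isotropic log-concave vectors in $\mathbb R^d$ whose coordinates may be arbitrarily dependent. We show that, up to a total variation error $Cn(\log d)^C/\sqrt d$, the off-diagonal Gram matrix is independent of the norms and has the same law as for a Gaussian sample. The approximation can fail once $n\gg\sqrt d$. As a consequence, the matrix is asymptotically a Gaussian Wigner matrix if and only if $d/n^3\to\infty$, and its distance from that ensemble has a universal explicit limit in the critical window. This answers the question of Bubeck and Ganguly on matrices with independent rows. We also obtain the detection threshold for a random geometric graph in an arbitrary isotropic convex body, and a limitation shared by all distance-based two-sample tests. The proof writes a distance between two laws as a kernel discrepancy and shows that the kernel is linear to first order in high dimension.

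## 1 Introduction

Describing the joint law of the inner products of independent vectors $X_1,\dots,X_n\in\mathbb R^d$ is a basic problem in high dimensional statistics, since every rotation invariant procedure is a function of them. Put

$$R=(|X_i|)_{i\le n},\qquad \mathbf W=\big(\langle X_i,X_j\rangle/\sqrt d\,\big)_{i<j}.$$

The Gaussian case is well understood. Jiang and Li (2015) and Bubeck, Ding, Eldan and Rácz (2016) showed that the Wishart matrix approaches the Gaussian orthogonal ensemble in total variation when $d\gg n^3$, and this condition cannot be weakened. Rácz and Richey (2019) computed the limiting distance when $d\asymp n^3$, and asked whether this can be done for other distributions. Mao and Wee (2026) treated this window for uniform points on the sphere. For correlated Gaussian coordinates, see Eldan and Mikulincer (2020) and Brennan, Bresler and Huang (2024).

Less is known for other laws. Let $\mathbf X$ be the $n\times d$ matrix with rows $X_i$. Bubeck and Ganguly (2018) proved the Gaussian approximation of $\mathbf W$ for $d\gg n^3\log^2d$ when all entries of $\mathbf X$ are i.i.d. and log-concave. They asked whether it survives when only the rows, or only the columns, are independent. With independent columns, $\mathbf W$ is a sum of $d$ independent matrices, and Mikulincer (2022) obtained Wasserstein bounds for unconditional, uniformly log-concave columns.

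Independent rows describe a sample of points from a convex body, and then $\mathbf W$ is no longer a sum of independent terms. Jiang, Lee and Vempala (2019) studied the case $n=2$ in Wasserstein distance. The central limit theorem for convex bodies [Klartag (2007); Eldan and Klartag (2008)] concerns projections on uniformly random directions, whereas here the directions are the other sample points. To our knowledge, the question for independent rows has remained open.

In this paper we settle it in a stronger form. Let $\mathcal W_{n,d}$ be the law of $\mathbf W$ for a standard Gaussian sample. We show that for all independent isotropic log-concave $X_1,\dots,X_n$,

$$\mathrm{TV}\big(\mathcal L(R,\mathbf W),\ \mathcal L(R)\otimes\mathcal W_{n,d}\big)\le \frac{Cn(\log d)^C}{\sqrt d}.\tag{1}$$

The right side tends to zero far below the threshold $d\asymp n^3$. Hence the whole Gaussian transition carries over, with no logarithmic loss.

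Our starting point is an idea of Zhu, Yao, Zhang and Shao (2019). They expand the kernel of a dependence metric around the typical interpoint distance. After centering, only a multiple of the inner product survives to first order, so the metric sees only covariances; see also El Karoui (2010). We apply this idea to a kernel that is not chosen by the statistician. A chi-square type distance between two laws for the next row of $\mathbf W$ is a squared maximum mean discrepancy. Its kernel is a product of factors $K(x,x')$, each given by a two dimensional marginal density. We prove that for typical $x,x'$ of length close to one,

$$K(x,x')=1+\langle x,x'\rangle+O\big((\log d)^C/d\big).\tag{2}$$

So this discrepancy is also blind to everything except the covariance, which yields (1).

Relative to Bubeck and Ganguly (2018), the contributions are as follows: (i) the coordinates may be dependent and the rows may have different laws; (ii) the transition at $d\asymp n^3$ is determined exactly; (iii) universality is proved down to $d=n^2(\log n)^C$, and the exponent 2 is optimal; (iv) the norms are included, so the result covers distance matrices.

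Several tools are borrowed. Revealing one row at a time is due to Bubeck and Ganguly. Computing a chi-square distance from two independent copies is classical; see Reeves (2017) for its use with Gaussian projections. We also use the Stein kernels of Courtade, Fathi and Pananjady (2019) and Fathi (2021), the moment method of Adamczak and Wolff (2015), and the Gaussian conditioning behind stochastic localization [Eldan (2013)].

### 1.1 Notations

A law is isotropic if it has mean zero and identity covariance. We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert–Schmidt norm of a tensor. For a tensor $T$, the symbol $T(x^a,x'^b)$ is its symmetrization evaluated at $a$ copies of $x$ and $b$ copies of $x'$. We write $T(w)$ when all arguments equal $w$.

The letters $C,c$ denote positive universal constants, and $\Lambda$ denotes a quantity $C(\log d)^C$. All three may change from line to line. In the propositions and proofs, $d$ exceeds a universal constant. We write $\xi\prec a$ if for every $D$ there is $C_D$ such that

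$$P\big(|\xi|>a(\log d)^{C_D}\big)\le d^{-D}\quad\text{for } d\ge C_D,$$

uniformly over the laws involved. The notation $O_\prec(a)$ stands for such a variable.

Finally, $\varphi$ is the standard normal density, $L=\sqrt{10\log d}$, and $\hat\mu$ is the characteristic function of $\mu$. The squared Hellinger distance is $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$.

## 2 High Dimension Medium Sample Size

This section concerns sample sizes up to about $\sqrt d$. We use one assumption throughout.

**Assumption D1.** The vectors $X_1,\dots,X_n$ are independent, and each has an isotropic log-concave law on $\mathbb R^d$. The laws may differ and may depend on $n$ and $d$.

### 2.1 Kernel Expansion

To include the norms, we need to condition on them. Let $X$ be isotropic log-concave, and let $q$ be the density of $|X|$. Call $r>0$ *regular* if $rq(r)\ge d^{-3}$. A random vector $V$ is *admissible* if, for some such $X$, it has the law of $X/\sqrt d$, or the law of $X/\sqrt d$ given $|X|=r$ for a regular $r$.

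Let $Z$ have an isotropic log-concave law $\mu$. For linearly independent $x,x'$, let $p_{x,x'}$ be the upper semicontinuous density of $(\langle Z,x\rangle,\langle Z,x'\rangle)$. Define

$$K(x,x')=\int_{-L}^{L}\frac{p_{x,x'}(y,y)}{\varphi(y)}\,dy.$$

Given $\lambda\ge1$, call the pair $(x,x')$ *good* for $\mu$ if the following hold.

- **(G1)** The numbers $|x|-1$, $|x'|-1$ and $\langle x,x'\rangle$ are at most $\lambda/\sqrt d$ in absolute value.
- **(G2)** On $[-L,L]^2$ we have $\left|\dfrac{p_{x,x'}(y_1,y_2)}{\varphi(y_1)\varphi(y_2)}-1\right|\le\lambda/\sqrt d$, and this square has $p_{x,x'}$-mass at least $1-d^{-4}$.
- **(G3)** $|K(x,x')-1-\langle x,x'\rangle|\le\lambda/d$.

The next proposition is the precise form of (2).

**Proposition 2.1.1.** *There is $\lambda=C(\log d)^C$ with the following property. For every isotropic log-concave $\mu$ and all independent admissible $V,V'$, the pair $(V,V')$ is good for $\mu$ with probability at least $1-d^{-11}$.*

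We fix this $\lambda$ from now on. Since we shall multiply almost $\sqrt d$ kernels together, we also need control away from the good pairs.

**Proposition 2.1.2.** *If $(x,x')$ is good for $\mu$ and $\delta=|\tilde x-x|\le c/\log d$, then*

$$K(\tilde x,x')\le\exp\big(C\delta\log^2d+2\lambda/\sqrt d\big).$$

Together these give a central limit theorem for projections on log-concave directions.

**Proposition 2.1.3.** *There is $\Lambda_*=C(\log d)^C$ with the following property. Let $1\le k\le\sqrt d/\Lambda_*$, let $\mathbf A$ have $k$ independent isotropic log-concave rows, and let $V$ be admissible and independent of $\mathbf A$. Then*

$$E\,H^2\big(\mathcal L(\mathbf AV\mid\mathbf A),\ N(0,\mathbf A\mathbf A^T/d)\big)\le\Lambda k/d.$$

**Remark 2.1.1.** Comparing with $N(0,\mathbf I_k)$ would cost order $k^2/d$. Keeping the linear term of the kernel, that is, the covariance $\mathbf A\mathbf A^T/d$, saves a factor $k$. After summing over the rows, this is the gain from $n^3$ to $n^2$.

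### 2.2 Gram Matrix and Distance Matrix

The following is our main result.

**Theorem 2.2.1.** *There is a universal $C$ such that, under Assumption D1, inequality (1) holds for all $n\ge2$ and $d\ge2$.*

The range of sample sizes is optimal up to the logarithmic factor.

**Proposition 2.2.1.** *Suppose the coordinates of the $X_i$ are independent centered standard exponential variables. Then $\mathrm{TV}(\mathcal L(\mathbf W),\mathcal W_{n,d})\ge1-Cd/n^2-C/(nd)$.*

**Remark 2.2.1.** We have $|X_i-X_j|^2=R_i^2+R_j^2-2\sqrt d\,W_{ij}$. The $\mathcal U$-centering used in distance covariance removes the first two terms. Thus the $\mathcal U$-centered matrix of squared distances has a universal law, up to the error in (1).

Zhu et al. (2019) showed that particular distance-based statistics detect only linear structure. Theorem 2.2.1 gives a conclusion of this kind for all such statistics at once.

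**Corollary 2.2.1.** *Let $\mu,\mu'$ be isotropic log-concave laws under which the norm has the same distribution. Consider two independent samples of total size $n$, and a test based on the pooled Gram matrix or the pooled interpoint distances. If the test has level $\alpha$ when both samples come from $\mu$, then its power against $(\mu,\mu')$ is at most $\alpha+Cn(\log d)^C/\sqrt d$.*

For example, $\mu$ may be the law in Proposition 2.2.1 and $\mu'$ its reflection through the origin. A coordinatewise test separates these two laws from one observation of each, with error tending to zero.

## 3 High Dimension Critical Sample Size

We now turn to the transition at $d\asymp n^3$. In this section $n\wedge d\to\infty$.

### 3.1 Wigner Approximation

Let $\mathcal G_n$ be the law of $\binom n2$ independent standard normal variables.

**Theorem 3.1.1.** *Under Assumption D1, if $d/n^3\to c_0\in[0,\infty]$, then*

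$$\mathrm{TV}(\mathcal L(\mathbf W),\mathcal G_n)\longrightarrow\mathrm{Erf}\Big(\frac1{4\sqrt{3c_0}}\Big),\qquad \mathrm{Erf}(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt.$$

*The limit is 1 for $c_0=0$ and 0 for $c_0=\infty$. The same limit holds for $\mathrm{TV}(\mathcal L(R,\mathbf W),\mathcal L(R)\otimes\mathcal G_n)$.*

### 3.2 Random Geometric Graphs

Join $i$ and $j$ when $\langle X_i,X_j\rangle\ge0$, and call the resulting graph $G$.

**Corollary 3.2.1.** *Under Assumption D1, the total variation distance between $G$ and the Erdős–Rényi graph $G(n,1/2)$ tends to 0 if $d/n^3\to\infty$, and to 1 if $d/n^3\to0$.*

**Remark 3.2.1.** More generally, any graph obtained from $\mathbf W$ by a fixed, possibly randomized, rule is within the error in (1) of its Gaussian counterpart. Recent sharp detection results, such as Du, Mao, Sun, Wu and Xu (2026), concern uniform points on the sphere.

## 4 Conclusion

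For $n$ slightly below $\sqrt d$, an isotropic log-concave sample viewed up to rotation reveals nothing about its law beyond the distribution of the norms. This settles the independent-rows question and makes the Gaussian transition at $d\asymp n^3$ universal.

The transition at $n^3$ is exact, but we have located the one at $n^2$ only up to a power of $\log d$. The recent proofs of the Kannan–Lovász–Simonovits conjecture [see Bizeul, Klartag and Lehec (2026)] are not used here. They would not by themselves remove the logarithms, which also come from truncation and from conditioning on the norms. We expect that (1) holds with $Cn/\sqrt d$ on the right side.

## Appendix: Technical Details

### A.1 Preliminary Facts and Lemmas

We use the following published results.

**(F1)** [Klartag (2023)] With $\kappa=C\log d$, every isotropic log-concave law in dimension $j\le d$ has density at most $\kappa^{j/2}$ and satisfies the Poincaré inequality $\mathrm{var}(F)\le\kappa E|\nabla F|^2$.

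**(F2)** The Poincaré inequality passes to products with the same constant. It implies $\|F-EF\|_p\le Cp\sqrt\kappa\,\||\nabla F|\|_p$ for $p\ge2$, and $P(|F-EF|>t)\le3e^{-ct/\sqrt\kappa}$ for 1-Lipschitz $F$. See Adamczak and Wolff (2015).

**(F3)** Products and linear images of log-concave laws are log-concave. A centered log-concave density $f$ on $\mathbb R^d$ satisfies $f(0)\ge e^{-d}\sup f$ [Fradelizi (1997)]. If $f(z)e^{|z|^2/2}$ is log-concave, the Poincaré constant is at most 1 [Brascamp and Lieb (1976)].

**(F4)** In dimension at most 3, a centered log-concave density $F$ with covariance between $\mathbf I/2$ and $2\mathbf I$ satisfies $F(z)\le C_1e^{-c_1|z|}$ everywhere and $F(z)\ge c_1$ for $|z|\le c_1$. Here $C_1,c_1$ are universal. See Kim and Samworth (2016).

By (F2), $|X|\in[\sqrt d/2,2\sqrt d]$ except with probability smaller than any power of $d$. Integrating $d^{-3}/r$ over this interval gives

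$$P(|X|\text{ is not regular})\le2d^{-3}.\tag{3}$$

**Lemma 1.** *Let $V$ be admissible and derived from $X$. We can write $V=\theta\tilde X/\sqrt d$, where $1\le\theta\le1+2/d$ and $\mathcal L(\tilde X)\le d^5\mathcal L(X)$. For every 1-Lipschitz $F$ and $t\ge1$,*

$$P\big(|F(V)-EF(X/\sqrt d)|>t\Lambda/\sqrt d\big)\le e^{-t}.\tag{4}$$

*Proof.* The representation is trivial in the unconditioned case. Otherwise put $\tilde X=(1-\varepsilon)\sqrt d\,V$, with $\varepsilon$ independent and uniform on $[0,1/d]$. Let $f$ be the density of $X$. For a unit vector $u$ and $s\in[r(1-1/d),r]$, the density of $\tilde X$ at $su$ is

$$\frac d{rq(r)}\Big(\frac rs\Big)^{d-1}f(ru).$$

We have $(r/s)^{d-1}\le e$. Log-concavity and (F3) give

$$f(su)\ge f(ru)^{s/r}f(0)^{1-s/r}\ge f(ru)/e.$$

So this density is at most $e^2d^4f(su)\le d^5f(su)$.

Finally, $|F(V)-F(\tilde X/\sqrt d)|\le2d^{-3/2}|\tilde X|$. Apply (F2) to $F(\cdot/\sqrt d)$ and to the norm. The factor $d^5$ is absorbed into $\Lambda$, which gives (4). ∎

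In particular, $|V|-1\prec d^{-1/2}$, and $E|\langle V,e\rangle|\le\Lambda/\sqrt d$ for every unit vector $e$.

**Lemma 2.** *Let $Z\sim\eta$ be centered and log-concave, with covariance $\Sigma$ and Poincaré constant at most $\kappa$. There are tensor fields $\tau_m$ of order $m+1$, with means $T_m=E\tau_m(Z)$, such that*

$$|T_m|^2\le E|\tau_m|^2\le\kappa^mE|Z|^2\le\kappa^{m+1}d.$$

*For every $M\ge1$ and every smooth $F$ with polynomially bounded derivatives,*

$$E[ZF(Z)]=\sum_{m=1}^{M-1}T_m\cdot E\nabla^mF+E[\tau_M\cdot\nabla^MF].\tag{5}$$

*Moreover, if $M\ge3$ and $\sum_{m=2}^{M-1}|T_m(w)|\le1$, then*

$$\Big|\hat\eta(w)-\exp\Big(-\tfrac12w^T\Sigma w+\sum_{m=2}^{M-1}\frac{i^{m+1}T_m(w)}{m+1}\Big)\Big|\le e^2E|\tau_M(Z)(w)|.\tag{6}$$

*Proof.* Let $g\in L^2(\eta)$ be centered. The functional $\nabla F\mapsto E[gF]$ has norm at most $\sqrt\kappa\|g\|_2$. By the Riesz theorem it equals $E\langle\tau,\nabla F\rangle$ for a field $\tau$ with $\|\tau\|_2^2\le\kappa\|g\|_2^2$.

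Start from $\tau_0(z)=z$, and obtain $\tau_m$ by applying this construction to each entry of $\tau_{m-1}-T_{m-1}$. Induction gives (5). Linear $F$ shows that $T_1=\Sigma$.

Now put $\psi(t)=\hat\eta(tw)$ and $P(t)=\sum_{m=1}^{M-1}(it)^{m+1}T_m(w)/(m+1)$. Apply (5) to $F(z)=e^{it\langle z,w\rangle}$ and take the inner product with $w$. For $0\le t\le1$ this gives

$$|\psi'(t)-P'(t)\psi(t)|\le E|\tau_M(Z)(w)|.$$

Also $\mathrm{Re}(P(1)-P(t))\le2$. Integrating the derivative of $e^{P(1)-P(t)}\psi(t)$ proves (6). ∎

**Lemma 3.** *Let $X,X'$ be independent isotropic log-concave vectors, and let $T$ be a deterministic tensor of order $a+b$ with entries in a Hilbert space. For $p\ge2$,*

$$\big\||T(X^a,X'^b)|\big\|_p\le C_{a,b}(p\sqrt\kappa)^{a+b}d^{(\lfloor a/2\rfloor+\lfloor b/2\rfloor)/2}|T|.\tag{7}$$

*Consequently, for fixed $a,b$ and independent admissible $V,V'$,*

$$|T(V^a,V'^b)|\prec|T|\,d^{-(\lceil a/2\rceil+\lceil b/2\rceil)/2}.\tag{8}$$

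*Proof.* First let $b=0$. Let $N_a$ be the supremum of the left side of (7) over symmetric scalar tensors of norm one. Minkowski's inequality gives

$$\Big\|\Big(\sum_jF_j^2\Big)^{1/2}\Big\|_p^2\le\sum_j\|F_j\|_p^2,$$

so the same $N_a$ works for Hilbert space valued tensors.

Let $F=T(X^a)$ with $|T|=1$. By (F2), $\|F-EF\|_p\le Cp\sqrt\kappa\,aN_{a-1}$. If $a=1$, then $EF=0$. If $a\ge2$, write $F=\sum_jX_jF_j$, where $X_j$ is the $j$th coordinate and $F_j=T(e_j,X^{a-1})$. Then (5) with $M=1$ and the Cauchy–Schwarz inequality give

$$|EF|\le(E|\tau_1|^2)^{1/2}\Big(\sum_jE|\nabla F_j|^2\Big)^{1/2}\le\sqrt{\kappa d}\,(a-1)N_{a-2}.$$

Induction from $N_0=1$ proves (7) for $b=0$. For general $b$, apply this first to $X$ given $X'$, and then to $X'$.

To get (8), take $p=\log d$ and use Markov's inequality. By Lemma 1, passing to $V,V'$ multiplies probabilities by at most $d^{10}$, and it multiplies the variable by $d^{-(a+b)/2}$ and a bounded factor. ∎

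The next lemma controls high frequencies. Put $S=(\log d)^2$.

**Lemma 4.** *For isotropic log-concave $\mu$ and independent admissible $V,V'$,*

$$\int_{|s|>S}|\hat\mu(s_1V+s_2V')|\,ds\prec d^{-13}.$$

*Proof.* Use the representation in Lemma 1 and the change of variables $s\mapsto(\theta s_1,\theta's_2)$. By Markov's inequality, it suffices to show that the expectation of the integral is smaller than any power of $d$ when $V=X/\sqrt d$ and $V'=X'/\sqrt d$.

For fixed $s$ with $t=|s|$, the vector $U=(s_1X+s_2X')/t$ is isotropic and log-concave. We bound $E|\hat\mu(tU/\sqrt d)|$ in two ranges. Let $f$ be the density of $\mu$.

*The range $t>d$.* By (F1) and Plancherel's theorem,

$$E|\hat\mu(tU/\sqrt d)|^2\le\kappa^{d/2}(2\pi\sqrt d/t)^d\|f\|_2^2\le(2\pi\kappa\sqrt d/t)^d.$$

The integral of the square root of this bound over $|s|>d$ is smaller than any power of $d$.

*The range $S<t\le d$.* Put $\sigma=S/t\le1$ and $Y=Z+\sigma N$, where $Z\sim\mu$ and the standard Gaussian vector $N$ are independent of each other and of $U$. Let $\eta_Y$ be the conditional law of $(Z-E[Z|Y])/\sigma$ given $Y$. Then

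$$|\hat\mu(tU/\sqrt d)|\le E_Y|\hat\eta_Y(w)|,\qquad w=SU/\sqrt d.$$

By (F3), $\eta_Y$ has Poincaré constant at most 1, so its covariance satisfies $\Sigma_Y\le\mathbf I$. Its density is at most $\sup f/f_Y(Y)$, where $f_Y$ is the density of $Y$.

The ball of radius $4\sqrt d$ has volume at most $C^d$. Hence, for small $c$,

$$P(f_Y(Y)<c^d)\le2^{-d}+P(|Y|>4\sqrt d),$$

which is smaller than any power of $d$. Outside this event, $\eta_Y$ has density at most $(C\kappa)^{d/2}$. At least half of its mass lies in the ball of radius $(2\,\mathrm{tr}\,\Sigma_Y)^{1/2}$. Comparing volumes gives $\mathrm{tr}\,\Sigma_Y\ge cd/\kappa$.

Fix such a $Y$. The variable $|\Sigma_Y^{1/2}U|$ is a 1-Lipschitz function of $U$ with second moment $\mathrm{tr}\,\Sigma_Y$. By (F2), except with probability smaller than any power of $d$,

$$w^T\Sigma_Yw\ge cS^2/\kappa\ge c\log^3d.$$

Apply Lemma 2 to $\eta_Y$ with any fixed $M\ge3$, and regard $\tau_M$ as a tensor with entries in $L^2(\eta_Y)$. By (8),

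$$T_m(w)\prec d^{-1/2}\quad(2\le m<M),\qquad E_{\eta_Y}|\tau_M(w)|\prec d^{1/2-(M+1)/4}.$$

Since $M$ is arbitrary and $|\hat\eta_Y|\le1$, inequality (6) shows that $E|\hat\eta_Y(w)|$ is smaller than any power of $d$, uniformly in $s$. This range has area at most $\pi d^2$, so the lemma follows. ∎

### A.2 Proof of Proposition 2.1.1

Put $\rho=\langle V,V'\rangle$. Inequality (8) with $T=\mathbf I$ gives $\rho\prec d^{-1/2}$. With Lemma 1, this proves (G1) for a suitable $\lambda$.

Apply Lemma 2 to $\mu$ with $M=53$ and $w=s_1V+s_2V'$. The exponent in (6) equals $-|s|^2/2+Q(s)$, where

$$Q(s)=\sum_{2\le a+b\le M}q_{ab}(is_1)^a(is_2)^b.$$

The coefficients of degree two are $q_{20}=(|V|^2-1)/2$, $q_{11}=\rho$ and $q_{02}=(|V'|^2-1)/2$. For $a+b\ge3$,

$$q_{ab}=\frac1{a+b}\binom{a+b}aT_{a+b-1}(V^a,V'^b).$$

Since $|T_m|\prec\sqrt d$, inequality (8) yields

$$q_{ab}\prec d^{-1/2}\ \text{ for all }a,b,\qquad q_{aa}\prec d^{-3/2}\ \text{ for }a\ge3.\tag{9}$$

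The coefficient $q_{22}$ needs a separate argument. Taking $F(z)=\langle z,w\rangle^3$ in (5) gives $6T_3(w)=E\langle Z,w\rangle^4-3|w|^4$. By polarization,

$$6T_3(x^2,x'^2)=E\langle Z,x\rangle^2\langle Z,x'\rangle^2-|x|^2|x'|^2-2\langle x,x'\rangle^2.$$

Substitute independent isotropic log-concave vectors $X,X'$. The mean of this expression is $\mathrm{var}(|Z|^2)-2d$, which is $O(\kappa d)$ by (F1). By (7) with $p=\log d$, its gradient in $(X,X')$ has $L^p$ norm at most $\Lambda\sqrt d\,|T_3|\le\Lambda d$. So (F2) gives $T_3(X^2,X'^2)\prec d$. By Lemma 1,

$$q_{22}\prec d^{-1}.\tag{10}$$

Uniformly over $|s|\le S$, inequality (8) shows that the hypothesis of (6) holds with probability at least $1-d^{-D}$ for every $D$. It also shows that the right side of (6) is $\prec d^{1/2-54/4}=d^{-13}$. Moreover, $\sup_{|s|\le S}|Q(s)|\prec d^{-1/2}$. Therefore

$$\hat\mu(s_1V+s_2V')=e^{-|s|^2/2}\sum_{j=0}^{25}\frac{Q(s)^j}{j!}+O_\prec(d^{-13}),\qquad|s|\le S.$$

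On $|s|>S$, the left side is controlled by Lemma 4, and the main term on the right has negligible integral. Fourier inversion now gives, uniformly over $y\in\mathbb R^2$,

$$p_{V,V'}(y)=\varphi(y_1)\varphi(y_2)\Big[1+\sum_{a,b}(q_{ab}+r_{ab})\mathrm{He}_a(y_1)\mathrm{He}_b(y_2)\Big]+O_\prec(d^{-13}).\tag{11}$$

Here $\mathrm{He}_a$ is the monic Hermite polynomial, and the sum has boundedly many terms, all with $a+b\ge2$. The coefficients $r_{ab}$ come from the powers $Q^j$ with $j\ge2$, so $r_{ab}\prec d^{-1}$.

On the square $[-L,L]^2$ we have $\varphi(y_1)\varphi(y_2)\ge d^{-10}/(2\pi)$. Thus (9) and (11) give the first part of (G2). The main term of (11) has total integral one, and the integral of its absolute value outside the square is $\prec d^{-5}$. This gives the second part.

Finally, set $y_1=y_2$ in (11), divide by $\varphi$ and integrate over $[-L,L]$. Since $\int\mathrm{He}_a\mathrm{He}_b\,\varphi=a!\,\delta_{ab}$, we obtain

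$$K(V,V')=1+\sum_{a\ge1}a!\,q_{aa}+O_\prec(d^{-1})=1+\rho+O_\prec(d^{-1}),$$

by (9) and (10). This is (G3). ∎

### A.3 Proof of Proposition 2.1.2

We may assume $\delta>0$. By (G1), we can write $\tilde x=\alpha x+\beta x'+\gamma e$, where $e$ is a unit vector orthogonal to $x$ and $x'$, and $|\alpha-1|,|\beta|,|\gamma|\le2\delta$.

Let $F$ be the density of $(\langle Z,x\rangle,\langle Z,x'\rangle,\langle Z,e\rangle)$. It satisfies (F4). For $|y|\le L$,

$$p_{\tilde x,x'}(y,y)=\frac1\alpha\int F(y+\zeta(t),y,t)\,dt,\qquad\zeta(t)=\frac{y-\beta y-\gamma t}\alpha-y.$$

The range $|t|>C\log d$ contributes at most $d^{-12}$. In the remaining range, $|\zeta(t)|\le c_1\varepsilon$ with $\varepsilon=C'\delta\log d$ for a universal $C'$. If the constant $c$ in the statement is small, then $\varepsilon\le1/2$.

Put $z=(y+\zeta(t),y,t)$ and $z_0=(-(1-\varepsilon)\zeta(t)/\varepsilon,0,0)$. Then $|z_0|\le c_1$ and $(1-\varepsilon)z+\varepsilon z_0=(1-\varepsilon)(y,y,t)$. By log-concavity and (F4),

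$$F\big((1-\varepsilon)(y,y,t)\big)\ge F(z)^{1-\varepsilon}c_1^\varepsilon\ge(c_1/C_1)^\varepsilon F(z).$$

Integrating in $t$ and using (G2),

$$\begin{aligned}p_{\tilde x,x'}(y,y)&\le e^{C\varepsilon}p_{x,x'}\big((1-\varepsilon)y,(1-\varepsilon)y\big)+d^{-12}\\&\le e^{C\varepsilon+2\varepsilon L^2}(1+\lambda/\sqrt d)\,\varphi(y)^2+d^{-12}.\end{aligned}$$

Divide by $\varphi(y)$ and integrate over $[-L,L]$. The last term contributes at most $d^{-6}$, and the claim follows. ∎

### A.4 Proof of Proposition 2.1.3

Let $h(t)=\exp(\max\{-1,\min\{1,kt\}\})$. This function is $ek$-Lipschitz and bounded by $e$. Put $m_k=Eh(\xi/\sqrt d)$, where $\xi\sim N(0,1)$.

**Lemma 5.** *For independent admissible $V,V'$, we have $|Eh(\langle V,V'\rangle)-m_k|\le\Lambda k/d$.*

*Proof.* The function $v\mapsto Eh(\langle V,v\rangle)$ has Lipschitz constant at most

$$ek\sup_{|u|=1}E|\langle V,u\rangle|\le\Lambda k/\sqrt d.$$

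Let $V'$ be derived from $X'$, taken independent of $V$. By (4), replacing $V'$ with $X'/\sqrt d$ changes the expectation by at most $\Lambda k/d$.

Now apply Proposition 2.1.1 with $\mu=\mathcal L(X')$ to the pair $(V'',V)$, where $V''$ is an independent copy of $V$. We have $|h(y/\sqrt d)-1|\le ekL/\sqrt d$ for $|y|\le L$. So whenever the pair is good, (G2) gives

$$E\big[h(\langle X',V\rangle/\sqrt d)-1\mid V\big]=m_k-1+O(\lambda kL/d+d^{-4}).$$

The pair fails to be good with probability at most $d^{-11}$. ∎

Let $Z_1,\dots,Z_k$ be the rows of $\mathbf A$, and let $K_i$ be the kernel associated with $\mathcal L(Z_i)$. Put $\mathcal K=\prod_iK_i$. Let $\nu=\mathcal L(V)$ and $\nu_0=N(0,\mathbf I_d/d)$; both are admissible laws.

Let $\Omega$ be the set of pairs that are good for all $k$ laws. Its complement has measure at most $d^{-10}$ under $\nu'\otimes\nu''$, for all $\nu',\nu''\in\{\nu,\nu_0\}$. Write $\Omega_{x'}=\{x:(x,x')\in\Omega\}$ and

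$$B=\{x':\nu(\Omega_{x'})\ge1/2,\ \nu_0(\Omega_{x'})\ge1/2\}.$$

By Markov's inequality, $\nu(B^c)$ and $\nu_0(B^c)$ are at most $4d^{-10}$.

**Step 1: a second moment bound.** We claim that for $x'\in B$ and $V'\sim\nu'\in\{\nu,\nu_0\}$,

$$E\,\mathcal K(V',x')^2\le C.\tag{12}$$

Let $\delta=\mathrm{dist}(V',\Omega_{x'})$. It vanishes with probability at least $1/2>e^{-1}$. Hence (4), used first with $t=1$, gives

$$P(\delta>t\Lambda/\sqrt d)\le e^{-t},\qquad t\ge1.$$

On the event $\delta<c/\log d$, Proposition 2.1.2 gives

$$\mathcal K(V',x')^2\le\exp\big(Ck\delta\log^2d+4k\lambda/\sqrt d\big).$$

The right side has bounded expectation if $\Lambda_*$ is large enough.

The complementary event has probability at most $e^{-\sqrt d/\Lambda}$. There we use a crude bound. By (F4) and a linear change of variables, $\sup p_{x,x'}\le C/(|x'|\,\mathrm{dist}(x,\mathbb Rx'))$. Since $|x'|\ge1/2$,

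$$K_i(x,x')\le d^6/\mathrm{dist}(x,\mathbb Rx').\tag{13}$$

Let $\Pi$ project onto a subspace of dimension $4k+1$ orthogonal to $x'$, and let $V'$ be derived from $X'$. Lemma 1 and (F1) give

$$E\,\mathrm{dist}(V',\mathbb Rx')^{-4k}\le d^{5+2k}E|\Pi X'|^{-4k}\le d^{5+2k}\big(1+C\kappa^{2k+1}\big)\le d^{Ck}.\tag{14}$$

So $E\,\mathcal K(V',x')^4\le d^{Ck}$. By the Cauchy–Schwarz inequality, the complementary event contributes at most $d^{Ck}e^{-\sqrt d/\Lambda}$ to (12). This is at most 1 for large $\Lambda_*$, which proves the claim.

**Step 2: the kernel discrepancy.** Define

$$I(\nu',\nu'')=\int_{B\times B}\mathcal K\,d\nu'd\nu''.$$

On $\Omega$, (G1) and (G3) give $\log K_i(x,x')=\langle x,x'\rangle+O(\lambda^2/d)$. For large $\Lambda_*$ we also have $k|\langle x,x'\rangle|\le1$ there. Hence

$$\mathcal K(x,x')=h(\langle x,x'\rangle)+O(\Lambda k/d)\quad\text{on }\Omega.$$

By (12), the complement of $\Omega$ contributes $O(d^{-5})$ to $I$. Lemma 5 now shows that $I(\nu',\nu'')=m_k+O(\Lambda k/d)$ for every choice of $\nu',\nu''$. Therefore

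$$\Delta:=I(\nu,\nu)-2I(\nu,\nu_0)+I(\nu_0,\nu_0)\le\Lambda k/d.\tag{15}$$

**Step 3: the discrepancy bounds a chi-square type distance.** Given $\mathbf A$, let $f,g$ be the densities of the images of $\nu,\nu_0$ under $\mathbf A$. They exist almost surely, because $\mathbf A$ has rank $k<d$ and each admissible law has a density in $\mathbb R^d$ or on a sphere. Let $\tilde f\le f$ and $\tilde g\le g$ be the densities of the images of the restrictions to $B$.

Write $J=[-L,L]^k$ and $\Phi(y)=\prod_i\varphi(y_i)$. We claim that

$$E\int_J\frac{(\tilde f-\tilde g)^2}\Phi\le\Delta.\tag{16}$$

Let $u_\varepsilon$ be the uniform density on $[-\varepsilon,\varepsilon]$, and convolve $\tilde f$ and $\tilde g$ with $u_\varepsilon^{\otimes k}$. Expand the square, and use Fubini's theorem and the independence of the $Z_i$. The smoothed left side of (16) then equals $\Delta$ with each $K_i$ replaced by

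$$\int_{-L}^L\frac{E[u_\varepsilon(y-\langle Z_i,x\rangle)\,u_\varepsilon(y-\langle Z_i,x'\rangle)]}{\varphi(y)}\,dy.$$

The density $p_{x,x'}$ is log-concave and has the origin in the interior of its support. It is therefore continuous at all but at most two points of the diagonal. So the last integral converges to $K_i(x,x')$ as $\varepsilon\to0$, and it obeys the bound (13).

By (14), dominated convergence applies to the smoothed version of $\Delta$. The smoothed densities converge almost everywhere, so Fatou's lemma gives (16).

**Step 4: passage to the Hellinger distance.** The density $g$ is that of $N(0,\Gamma)$, where $\Gamma=\mathbf A\mathbf A^T/d$. By Lemmas 1 and 3, the event

$$\mathcal E=\Big\{\max_{i,j}|\Gamma_{ij}-\delta_{ij}|\le\Lambda/\sqrt d\Big\}\tag{17}$$

has probability at least $1-d^{-2}$. For large $\Lambda_*$, both $|\Gamma-\mathbf I|$ and $|\mathrm{tr}(\Gamma-\mathbf I)|$ are at most $(\log d)^{-2}$ on $\mathcal E$. Then $|\log\det\Gamma|\le1$, $|\mathrm{tr}(\Gamma^{-1}-\mathbf I)|\le1$ and $|\Gamma^{-1}-\mathbf I|\le2(\log d)^{-2}$. Now

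$$\log(g/\Phi)=-\tfrac12\log\det\Gamma-\tfrac12y^T(\Gamma^{-1}-\mathbf I)y.$$

By the Hanson–Wright inequality for Gaussian quadratic forms, on $\mathcal E$ the set $\{g<e^{-2}\Phi\}$ has $\Phi$-measure at most $d^{-2}$.

At every point,

$$\big(\sqrt{\tilde f}-\sqrt{\tilde g}\big)^2\le2e^2\frac{(\tilde f-\tilde g)^2}\Phi+\Phi\,1_{\{g<e^{-2}\Phi\}}+(g-\tilde g).\tag{18}$$

Indeed, the first term suffices if $\max\{\tilde f,\tilde g\}\ge e^{-2}\Phi/2$. Otherwise the left side is at most $e^{-2}\Phi/2$, and either $g<e^{-2}\Phi$ or $g-\tilde g\ge e^{-2}\Phi/2$.

Every point of $B$ is the second member of a pair in $\Omega$. So (G2) and a union bound give $E\int_{J^c}(\tilde f+\tilde g)\le2kd^{-4}$. Integrating (18) over $J$ and using (15) and (16), we obtain $EH^2(\tilde f,\tilde g)\le\Lambda k/d$.

Finally, $H^2(f,\tilde f)\le\nu(B^c)$ and $H^2(g,\tilde g)\le\nu_0(B^c)$. The triangle inequality completes the proof. ∎

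### A.5 Proof of Theorem 2.2.1

We need a chain rule for the Hellinger distance. Inequalities of this type are known, see Foster, Kakade, Qian and Rakhlin (2021), and we include a short proof.

**Lemma 6.** *Let $P,Q$ be laws of a sequence of length $n$, and let $P_k,Q_k$ be the conditional laws of term $k+1$ given the first $k$ terms. For $0<\varepsilon\le1/2$,*

$$\mathrm{TV}(P,Q)\le n\varepsilon+\Big(C\log(1/\varepsilon)\sum_{k=0}^{n-1}E_PH^2(P_k,Q_k)\Big)^{1/2}.$$

*Proof.* Let $Q'$ have conditional laws $Q_k'=(1-\varepsilon)Q_k+\varepsilon P_k$. A sequential coupling gives $\mathrm{TV}(Q,Q')\le n\varepsilon$. We have $dP_k/dQ_k'\le1/\varepsilon$, and

$$x\log x-x+1\le C\log(1/\varepsilon)(\sqrt x-1)^2\quad\text{for }0\le x\le1/\varepsilon.$$

Hence, using the convexity of $H^2$,

$$\mathrm{KL}(P_k\|Q_k')\le C\log(1/\varepsilon)H^2(P_k,Q_k')\le C\log(1/\varepsilon)H^2(P_k,Q_k).$$

Apply the chain rule for relative entropy and Pinsker's inequality. ∎

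We may assume that $d$ is large and $n\le\sqrt d/\Lambda_*$, since otherwise (1) is trivial for a large enough $C$. Let $P$ be the law of $(R,\mathbf W)$, revealed in steps. Step $k+1$ reveals $R_{k+1}$ and $(W_{i,k+1})_{i\le k}$.

Let $\Gamma_k^\circ$ be the symmetric $k\times k$ matrix with unit diagonal and off-diagonal entries $W_{ij}/\sqrt d$. If it is not positive definite, replace it by $\mathbf I_k$. Define $Q$ through the conditional laws

$$Q_k=\mathcal L(R_{k+1})\otimes N(0,\Gamma_k^\circ).$$

Then $Q=\mathcal L(R)\otimes\mathcal W^*$, where $\mathcal W^*$ depends only on $n$ and $d$. Also $P_0=Q_0$.

For $k\ge1$, let $\mathbf A$ have rows $X_1,\dots,X_k$. The new entries of $\mathbf W$ form the vector $\mathbf AX_{k+1}/\sqrt d$. The revealed past is a function of $\mathbf A$, so convexity of $H^2$ gives

$$E_PH^2(P_k,Q_k)\le E\,H^2\Big(\mathcal L\big(\mathbf AX_{k+1}/\sqrt d\mid\mathbf A,R_{k+1}\big),\ N(0,\Gamma_k^\circ)\Big).$$

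On the event (17), the matrices $\Gamma=\mathbf A\mathbf A^T/d$ and $\Gamma_k^\circ$ are close to the identity and differ only on the diagonal. There

$$H^2\big(N(0,\Gamma),N(0,\Gamma_k^\circ)\big)\le C|\Gamma-\Gamma_k^\circ|^2\le\Lambda k/d.$$

Apply Proposition 2.1.3 for each regular value of $R_{k+1}$, and use (3) for the other values. This gives $E_PH^2(P_k,Q_k)\le\Lambda k/d$. Lemma 6 with $\varepsilon=1/d$ yields

$$\mathrm{TV}\big(\mathcal L(R,\mathbf W),\mathcal L(R)\otimes\mathcal W^*\big)\le\Lambda n/\sqrt d.$$

The same bound for a Gaussian sample gives $\mathrm{TV}(\mathcal W_{n,d},\mathcal W^*)\le\Lambda n/\sqrt d$. The triangle inequality proves (1). ∎

### A.6 Proof of Proposition 2.2.1

Consider the U-statistic $T=\sum_{i<j}W_{ij}^3$. A centered standard exponential variable has third moment 2. Writing $x_{1l}$ for the coordinates of $X_1$,

$$E[W_{12}^3\mid X_1]=2d^{-3/2}\sum_lx_{1l}^3.$$

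This variable has mean $4/\sqrt d$ and variance $O(d^{-2})$. Rosenthal's inequality gives $EW_{12}^6\le C$. Hence

$$ET=\frac4{\sqrt d}\binom n2,\qquad\mathrm{var}(T)\le C(n^2+n^3/d^2).$$

For a Gaussian sample the conditional mean vanishes, so $T$ has mean zero and variance at most $Cn^2$. Apply Chebyshev's inequality under both laws to the event $\{T>2\binom n2/\sqrt d\}$. ∎

### A.7 Proof of Corollary 2.2.1

The test is a function of $(R,\mathbf W)$, and $R$ has the same law under the two hypotheses. By Theorem 2.2.1, both laws of $(R,\mathbf W)$ are within $\Lambda n/\sqrt d$ of $\mathcal L(R)\otimes\mathcal W_{n,d}$. ∎

### A.8 Proof of Theorem 3.1.1

Let $\mathcal M_{n,d}$ be the law of a symmetric matrix with independent entries on and above the diagonal, distributed as $N(d,2d)$ on it and $N(0,d)$ above it. The total variation distance between the Gaussian Wishart law and $\mathcal M_{n,d}$ tends to $\mathrm{Erf}(1/(4\sqrt{3c_0}))$. For $0<c_0<\infty$ this is Theorem 1.2 of Rácz and Richey (2019). For $c_0=\infty$ it is the result of Jiang and Li (2015) and Bubeck et al. (2016).

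Suppose $c_0>0$. Then $n=O(d^{1/3})$, so the right side of (1) tends to zero. Applied to a Gaussian sample, (1) shows that the diagonal of the Wishart matrix is asymptotically independent of its off-diagonal part.

The diagonal consists of $n$ independent $\chi^2_d$ variables. By Stirling's formula, the relative entropy of each with respect to $N(d,2d)$ is $O(1/d)$. So the diagonal is within $O(\sqrt{n/d})$ of the diagonal of $\mathcal M_{n,d}$ in total variation. It follows that

$$\mathrm{TV}(\mathcal W_{n,d},\mathcal G_n)\to\mathrm{Erf}\big(1/(4\sqrt{3c_0})\big).$$

Applying (1) to the given sample proves both assertions for $c_0>0$.

If $c_0=0$, fix $c'>0$ and keep only the first $\lceil(d/c')^{1/3}\rceil$ points, which is eventually at most $n$. Discarding points cannot increase either distance. Hence both lower limits are at least $\mathrm{Erf}(1/(4\sqrt{3c'}))$. Let $c'\to0$. ∎

### A.9 Proof of Corollary 3.2.1

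Under $\mathcal G_n$, the positive entries form the graph $G(n,1/2)$. So the first assertion follows from Theorem 3.1.1.

For the second, keep the first $m=\min\{n,\lfloor d^{2/5}\rfloor\}$ vertices. Then $d/m^3\to0$ and $\Lambda m/\sqrt d\to0$. By Theorem 2.2.1, the induced graph is within $o(1)$ of the graph of a Gaussian sample. That graph has the law of the spherical random geometric graph with edge density $1/2$. Bubeck et al. (2016) proved that its distance from $G(m,1/2)$ tends to 1 when $d/m^3\to0$. ∎

## References

- Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. *Probab. Theory Related Fields* 162.
- Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan–Lovász–Simonovits conjecture. arXiv:2610.05474.
- Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.
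- Brennan, M., Bresler, G. and Huang, B. (2024). Threshold for detecting high dimensional geometry in anisotropic random geometric graphs. *Random Structures Algorithms* 64.
- Bubeck, S., Ding, J., Eldan, R. and Rácz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49.
- Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. *Int. Math. Res. Not.* 2018, 588–606.
- Courtade, T., Fathi, M. and Pananjady, A. (2019). Existence of Stein kernels under a spectral gap, and discrepancy bounds. *Ann. Inst. Henri Poincaré Probab. Stat.* 55.
- Du, H., Mao, C., Sun, N., Wu, Y. and Xu, J. (2026). Resolution of the detection threshold conjecture for random geometric graphs in the $d>n$ regime. arXiv:2607.02013.
- El Karoui, N. (2010). The spectrum of kernel random matrices. *Ann. Statist.* 38.
- Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23.
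- Eldan, R. and Klartag, B. (2008). Pointwise estimates for marginals of convex bodies. *J. Funct. Anal.* 254.
- Eldan, R. and Mikulincer, D. (2020). Information and dimensionality of anisotropic random geometric graphs. In *Geometric Aspects of Functional Analysis*. Springer.
- Fathi, M. (2021). Higher-order Stein kernels for Gaussian approximation. *Studia Math.* 256.
- Foster, D., Kakade, S., Qian, J. and Rakhlin, A. (2021). The statistical complexity of interactive decision making. arXiv:2112.13487.
- Fradelizi, M. (1997). Sections of convex bodies through their centroid. *Arch. Math.* 69.
- Jiang, H., Lee, Y. T. and Vempala, S. (2019). A generalized central limit conjecture for convex bodies. arXiv:1909.13127.
- Jiang, T. and Li, D. (2015). Approximation of rectangular beta-Laguerre ensembles and large deviations. *J. Theoret. Probab.* 28.
- Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. *Ann. Statist.* 44.
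- Klartag, B. (2007). A central limit theorem for convex sets. *Invent. Math.* 168.
- Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. *Ars Inveniendi Analytica*.
- Mao, C. and Wee, T. L. H. (2026). Optimal detection of geometry in random graphs and kernel matrices at critical thresholds. arXiv:2610.15272.
- Mikulincer, D. (2022). A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. *Int. Math. Res. Not.*; arXiv:2002.10846.
- Rácz, M. Z. and Richey, J. (2019). A smooth transition from Wishart to GOE. *J. Theoret. Probab.* 32; arXiv:1611.05838.
- Reeves, G. (2017). Conditional central limit theorems for Gaussian projections. *Proc. IEEE Int. Symp. Inform. Theory*.
- Zhu, C., Yao, S., Zhang, X. and Shao, X. (2019). Distance-based and RKHS-based dependence metrics in high dimension. arXiv:1902.03291.
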